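\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}

\title[Kato--Jensen estimates for higher order operators]{A short proof of the Kato--Jensen estimates for higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kato--Jensen decay estimates of Feng, Soffer, Wu and Yao for $H=(-\Delta)^m+V$ on $\R^n$, $n>2m$. Zero may be a regular point, a resonance of any kind, or an eigenvalue. No coefficient of a resolvent expansion is computed. A Wiener lemma handles the regular case, the dimensions $n>4m$, and all energies away from zero. For $2m<n\le 4m$ we bound the resolvent on the imaginary axis, and a finite expansion of the free resolvent carries the bound to the real axis. The argument treats odd and even dimensions together and covers every $n>2m$. One misprinted exponent in the original statement is corrected.
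\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the problem}
Let $m\ge1$ and $n>2m$ be integers, let $\la x\ra=(1+|x|^2)^{1/2}$, and let
\[
H=H_0+V,\qquad H_0=(-\Delta)^m,\qquad V\ \text{real},\quad |V(x)|\lesssim\la x\ra^{-\beta},
\]
acting in $L^2(\R^n)$. A Kato--Jensen estimate bounds $e^{-itH}P_{ac}(H)$ between weighted $L^2$ spaces, where $P_{ac}(H)$ projects onto the absolutely continuous subspace. The rate of decay depends on the solutions of $H\psi=0$.

For $m=1$ such estimates are due to Jensen and Kato \cite{JK} and Jensen \cite{J80,J84}. Murata \cite{Mu} treated symbols with nondegenerate critical points, and the case $m=2$ was studied in \cite{FSY,FWY}. For general $m$ they are the main results of Feng, Soffer, Wu and Yao \cite[Theorems 1.1 and 1.5]{FSWY}. Their proof expands the resolvent at zero by the scheme of Jensen and Nenciu \cite{JN}, with one further inversion for each kind of resonance, and then identifies all the resonance spaces. In the non-regular cases it needs roughly $n\ge 3m$.

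Cheng, Huang, Huang and Zheng \cite{CHHZ} removed the iteration for odd $n<4m$. They split $L^2$ by moment conditions, rescale the resulting block matrix, and invert its leading part by means of Gram matrices. Expansions for all even $n\le4m$ were obtained recently by Cheng, Soffer, Wu and Yao \cite{CSWY}. These two papers are the closest to ours. They aim at finer results, namely pointwise kernel bounds and $L^p$ bounds for wave operators, and they include $n\le 2m$.

We show that the Kato--Jensen estimates need neither an iteration nor a block decomposition. The proof rests on three observations.
\begin{enumerate}
\item The weighted free propagator is $O(\la t\ra^{-n/2m})$, which is integrable. A Wiener lemma passes this decay to $H$ at every energy where the Birman--Schwinger operator $M(z)$ is invertible. When $n>4m$, an eigenvalue at zero is removed by one division by $z$.
\item When $n\le4m$, $M(z)$ equals a polynomial in $\mu=z^{1/2m}$ and $\mu\log\mu$, up to $o(|z|)$. The inverse of such a polynomial has the same size on all rays. So it is enough to bound $M(i\eps)^{-1}$, and this follows from self-adjointness and positivity.
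\item The leading term of the spectral density is then an integer power of $\mu$ times an integer power of $\log\mu$. The density is integrable, and this alone forces the slowest rates $t^{-1/2m}$ and $1/\log t$.
\end{enumerate}

The tools are not new. Wiener's lemma was used for dispersive estimates by Goldberg and Schlag \cite{GS}, who also divide out a zero at the threshold, and in operator form in \cite{Be,BG,EGG}. Its version with pointwise weights is classical in renewal theory \cite{CNW}. Lemma \ref{lem:LAP} is Agmon's argument \cite{Ag}. Lemma \ref{lem:ray} is an elementary case of the Fredholm theorem of M\"uller and Strohmaier \cite{MS}; see also \cite{Va,Mu}. Using self-adjointness to limit the order of a threshold singularity is standard \cite{JN,DZ,CD}, and \cite{CHHZ} already rotate the spectral parameter to invert their leading matrix. Our contribution is to apply these tools to a truncated expansion and to combine them with observation (3) and Lemma \ref{lem:axis}. We prove all of them in the form we need.

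\subsection{Main results}
Let $L^2_s=\la x\ra^{-s}L^2(\R^n)$ and $W_\sigma=\bigcap_{\tau>\sigma}L^2_{-\tau}$. We write $B(s,-s')$ for the bounded operators from $L^2_s$ to $L^2_{-s'}$. For $n\le4m$ define the integer $k$ by
\[
2k=4m-n+1\quad(n\text{ odd}),\qquad 2k=4m-n+2\quad(n\text{ even}).
\]

\begin{definition}\label{def}
A \emph{zero state} is a nonzero distributional solution of $H\psi=0$ that lies in $W_{2m-n/2}$ if $n\le4m$, and in $L^2$ if $n>4m$. Zero is a \emph{regular point} if there is no zero state.

Let $n\le4m$. For $1\le j\le k-1$, zero is a \emph{resonance of the $j$-th kind} if there is a zero state in $W_{2m-n/2-j+1}$ but none in $W_{2m-n/2-j}$. It is a resonance of the $k$-th kind if there is a zero state in $W_{2m-n/2-k+1}$ but none in $L^2$.
\end{definition}

Thus the kind is fixed by the zero state that decays fastest, as in \cite[Definition 2.6]{FSWY} and \cite{CHHZ,CSWY}. We begin with the regular case.

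\begin{theorem}\label{thm:reg}
Let $n>2m$, $\beta>n$ and $s,s'>n/2$. If $H$ has no positive eigenvalue and zero is a regular point, then
\[
\|e^{-itH}P_{ac}(H)\|_{B(s,-s')}\lesssim\la t\ra^{-\frac n{2m}},\qquad t\in\R.
\]
\end{theorem}

For the non-regular cases put
\[
a_j=\frac{4m+2-n-2j}{2m},\qquad D(t)=\|e^{-itH}P_{ac}(H)\|_{B(s,-s')}.
\]

\begin{theorem}\label{thm:sing}
Let $n>2m$ and suppose that $H$ has no positive eigenvalue. The following bounds hold for all $t\in\R$.

\smallskip
\noindent{\rm(I)} Let $n>4m$, $\beta>n$ and $s,s'>n/2$. If zero is an eigenvalue, then $D(t)\lesssim\la t\ra^{2-\frac n{2m}}$.

\smallskip
\noindent{\rm(II)} Let $n\le4m$ be odd, $\beta>n+4k$ and $s,s'>n/2+2k$.
\begin{itemize}
\item For a resonance of the $j$-th kind, $1\le j\le k$, we have $D(t)\lesssim\la t\ra^{-a_j}$.
\item For an eigenvalue at zero, $D(t)\lesssim\la t\ra^{-\frac1{2m}}$.
\end{itemize}

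\noindent{\rm(III)} Let $n\le4m$ be even, $\beta>n+4k-2$ and $s,s'>n/2+2k-1$.
\begin{itemize}
\item For a resonance of the $j$-th kind, $1\le j\le k-1$, we have $D(t)\lesssim\la t\ra^{-a_j}$.
\item For a resonance of the $k$-th kind or an eigenvalue at zero, $D(t)\lesssim1/\log(2+|t|)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:reg} is \cite[Theorem 1.1]{FSWY}. Theorem \ref{thm:sing} is \cite[Theorem 1.5]{FSWY} under weaker hypotheses. The restriction $k\le[m/2]+1$ is dropped, and in (I) and (III) the lower bounds on $\beta$ and on $s,s'$ are smaller by $4$ and by $2$. We do not reprove the full asymptotic expansions of \cite{FSWY}, or the other results of that paper.
\end{remark}

\begin{remark}\label{rem:misprint}
In the arXiv version of \cite{FSWY}, whose numbering we use, the first exponent in Theorem 1.5(III) has denominator $m$ in place of $2m$. This is a misprint. Theorem 4.3(IV) there, from which the bound is deduced, has the exponent $(k-j)/m=a_j$. Remark \ref{rem:sharp} below shows that $a_1$ cannot be increased, so the bound as printed fails.
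\end{remark}

Section \ref{sec:zero} treats the free resolvent and states two results on the perturbed resolvent at zero. Section \ref{sec:high} deals with the energies away from zero. Theorems \ref{thm:reg} and \ref{thm:sing} are deduced in Section \ref{sec:KJ}, and the two threshold results are proved in Section \ref{sec:proof}.

\section{The resolvent at the zero threshold}\label{sec:zero}

Throughout,
\[
p=\frac n{2m}>1,\qquad\delta=\frac1{2m},\qquad\nu=4m-n+1 .
\]
In each theorem the hypotheses read $\beta>2s_0$ and $s,s'>s_0$. Here $s_0=n/2+\nu$ in Theorem \ref{thm:sing}(II) and (III), and $s_0=n/2$ otherwise. Lowering $s$ and $s'$ strengthens the conclusions, so we assume $s_0<s=s'<\beta/2$. Then $w=\la x\ra^{-s}$ lies in $L^2$, and $U=w^{-2}V$ is real and bounded. Unmarked norms are those of $L^2$ and of operators on $L^2$.

By Weyl's theorem, $\spec(H)$ consists of $[0,\infty)$ and isolated negative eigenvalues. For $z\notin\spec(H)$ set
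\[
A_0(z)=w(H_0-z)^{-1}w,\qquad A(z)=w(H-z)^{-1}w,\qquad M(z)=I+UA_0(z).
\]

\subsection{The free resolvent}
For $q>1$ let $\cA_q$ be the set of operator-valued functions on $\R$ of the form $C+\tilde f$, where $C$ is a constant operator, $f$ is Bochner measurable, and
\[
\tilde f(\lambda)=\int_\R e^{it\lambda}f(t)\,dt,\qquad\|f(t)\|\lesssim\la t\ra^{-q}.
\]
Since $\la\cdot\ra^{-q}*\la\cdot\ra^{-q}\lesssim\la\cdot\ra^{-q}$, this is an algebra. It is closed under adjoints, and its elements are continuous on $\R\cup\{\infty\}$. It contains every \emph{cutoff}, by which we mean a real constant plus a real function in $C_c^\infty(\R)$.

We use the following classical fact \cite{Mi}. For $t>0$, the operator $e^{-itH_0}$ is convolution with $t^{-p}\Phi(t^{-\delta}x)$, where $\Phi$ is \emph{smooth, radial and bounded}. For $m=1$ this is explicit. For $m\ge2$, the frequencies $|\xi|\sim2^l\ge1$ contribute $O(2^{-l(m-1)n})$ to $\Phi$ by stationary phase. On bounded sets of $x$ their contribution and all its derivatives are $O(2^{-lN})$ for every $N$.

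\begin{lemma}\label{lem:free}
{\rm(i)} $A_0$ extends continuously to $\Im z\ge0$ with compact values. On $\R$ it belongs to $\cA_p$, and $A_0(\infty)=0$.

{\rm(ii)} If $n>4m$, then $A_0(z)=A_0(0)+zB(z)$, where $B$ is continuous on $\Im z\ge0$ and belongs to $\cA_{p-1}$.

{\rm(iii)} Let $n\le4m$ and $s>n/2+\nu$. For $\Im z\ge0$, $0<|z|\le1$ and $\mu=z^{\delta}$ (principal branch),
\[
A_0(z)=P(\mu,\mu\log\mu)+E(z),\qquad\|E(z)\|+\|zE'(z)\|\lesssim|z|^{1+\delta}.
\]
Here $P$ is a polynomial with compact coefficients. For odd $n$ it does not depend on its second variable.
\end{lemma}

\begin{proof}
Let $K(t)=we^{-itH_0}w$. For $t>0$ it is continuous in the Hilbert--Schmidt norm, and that norm is $O(t^{-p})$. Also $\|K(t)\|\le1$. Hence
\begin{equation}\label{eq:laplace}
A_0(z)=i\int_0^\infty e^{itz}K(t)\,dt,\qquad\|K(t)\|\lesssim\la t\ra^{-p}.
\end{equation}
This gives (i). It also gives (ii), with $B(z)=-\int_0^\infty e^{itz}\int_t^\infty K(\tau)\,d\tau\,dt$.

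For (iii), the properties of $\Phi$ give $\Phi(x)=\sum_{0\le2l<\nu}c_l|x|^{2l}+O(|x|^\nu)$ on all of $\R^n$. The kernel $w(x)\la x-y\ra^\nu w(y)$ is square integrable, and $(n+\nu)\delta=2+\delta$. Therefore
\[
K(t)=\mathbf 1_{t>1}\sum_{0\le2l<\nu}t^{-(n+2l)\delta}K_l+\rho(t),\qquad\|\rho(t)\|\lesssim\la t\ra^{-2-\delta},
\]
with $K_l$ and $\rho(t)$ compact. Each exponent $\gamma=(n+2l)\delta$ lies in $(1,2]$, and $\gamma=2$ occurs only for even $n$. For $\zeta=-iz>0$, expanding $e^{-u}$ between $\zeta$ and $1$ gives
\[
\int_1^\infty e^{itz}t^{-\gamma}dt=\zeta^{\gamma-1}\int_\zeta^\infty e^{-u}u^{-\gamma}du
=(\text{entire})+\begin{cases}c_\gamma\zeta^{\gamma-1},&\gamma<2,\\ \zeta\log\zeta,&\gamma=2.\end{cases}
\]
By analytic continuation, for $\Im z\ge0$ the left side is an entire function plus a multiple of $\mu^{n+2l-2m}$ or of $\mu^{2m}\log\mu$. We put these monomials into $P$.

What remains of $A_0$ is an entire function plus $i\int_0^\infty e^{itz}\rho(t)\,dt$. Its derivative is H\"older continuous of order $\delta$ at $0$, because $\int_0^\infty\min(1,t|z|)\la t\ra^{-1-\delta}dt\lesssim|z|^\delta$. We add its first order Taylor polynomial in $z=\mu^{2m}$ to $P$, and call the rest $E$.
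\end{proof}

\subsection{The perturbed resolvent near zero}
For $z\notin\spec(H)$ the resolvent identity gives
\begin{equation}\label{eq:res}
M(z)^{-1}=I-UA(z),\qquad A(z)=A_0(z)M(z)^{-1}.
\end{equation}
The second formula extends $A$ continuously from above to each real point where $M$ is invertible. Since $H$ is self-adjoint, the first formula gives
\begin{equation}\label{eq:apriori}
\|M(i\eps)^{-1}\|\lesssim\eps^{-1},\qquad0<\eps\le1.
\end{equation}
Since $U$ is real, we also have
\begin{equation}\label{eq:im}
\Im\la A_0(z)f,f\ra=\Im\la A_0(z)f,M(z)f\ra,\qquad\Im z\ge0.
\end{equation}

We write $F=O_1(\phi)$ if $\|F(\lambda)\|+\|\lambda F'(\lambda)\|\lesssim\phi(\lambda)$ for small $\lambda>0$, and we put $\Im F=(F-F^*)/2i$. The next two theorems are all that we need at a non-regular threshold.

\begin{theorem}\label{thm:highdim}
Let $n>4m$, and let $S$ be the orthogonal projection onto $\ker M(0)$. There is $N\in\cA_{p-1}$, with $N(0)$ invertible, such that
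\[
\lambda M(\lambda)^{-1}=\big(\lambda(I-S)+S\big)N(\lambda)^{-1}\qquad\text{for small real }\lambda\ne0.
\]
\end{theorem}

\begin{theorem}\label{thm:lowdim}
Let $n\le4m$ and $s>n/2+\nu$. Then $M(z)$ is invertible for small $z\ne0$ with $\Im z\ge0$, and the following hold.

{\rm(i)} $\Im A(\lambda)=F(\lambda)+O_1(\lambda^{\delta-1})$, where either $F=0$ or
\[
F(\lambda)=\lambda^{d\delta}|\log\lambda|^b\big(C+o(1)\big)\ \ (\lambda\downarrow0)\quad\text{and}\quad F=O_1(\lambda^{d\delta}|\log\lambda|^b).
\]
Here $d$ and $b$ are integers, $C$ is a nonzero operator, and $b=0$ if $n$ is odd.

{\rm(ii)} If zero is a resonance of the $j$-th kind, $1\le j\le k-1$, then $A=O_1(\lambda^{a_j-1})$.
\end{theorem}

\subsection{Zero states}
We need only one direction of the link between $\ker M(0)$ and zero states. Let $\hat h$ be the unitary Fourier transform of $h$ on $\R^n$. If $h=wf$ with $f\in L^2$, then $h\in L^1\cap L^2$, so $\hat h$ is bounded and continuous.

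\begin{lemma}\label{lem:states}
Let $0\ne f\in\ker M(0)$ and $h=wf$, and define $\psi$ by $\hat\psi=|\xi|^{-2m}\hat h$. Then $\psi$ is a zero state. If $n\le4m$, $0\le j\le k-1$ and $|\hat h(\xi)|\lesssim|\xi|^j$, then $\psi\in W_{2m-n/2-j}$.
\end{lemma}

\begin{proof}
We have $\hat\psi\in L^1+L^2$, and dominated convergence along $z=i\eps$ gives $A_0(0)f=w\psi$. So $M(0)f=0$ says that $h=-V\psi$. Since $H_0\psi=h\ne0$, we get $H\psi=0$ and $\psi\ne0$. If $n>4m$, then $\hat\psi\in L^2$.

If $n\le4m$, then $0\le2m-n/2-j<m$, and $|\xi|^\tau\hat\psi\in L^2$ for $2m-n/2-j<\tau<m$. Hardy's inequality $\||x|^{-\tau}\psi\|\lesssim\||\xi|^\tau\hat\psi\|$, valid for $0\le\tau<n/2$ \cite{He}, gives $\psi\in W_{2m-n/2-j}$. The hypothesis on $\hat h$ always holds with $j=0$, so $\psi$ is a zero state.
\end{proof}

\section{Decay estimates away from zero energy}\label{sec:high}

\subsection{A Wiener lemma}

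\begin{lemma}\label{lem:wiener}
Let $F\in\cA_q$ and let $\varphi$ be a cutoff. If $F$ is invertible at each point of the support of $\varphi$ in $\R\cup\{\infty\}$, then $\varphi F^{-1}\in\cA_q$.
\end{lemma}

\begin{proof}
By a partition of unity, it is enough to show that $F^{-1}$ agrees with an element of $\cA_q$ near each point $\lambda_0$ of the support. We may assume that $F(\lambda_0)=I$ and, after a translation, that $\lambda_0\in\{0,\infty\}$. Write $F=C+\tilde f$. Take a scalar function $\eta$ with $\tilde\eta\in C_c^\infty$ and $\tilde\eta=1$ near $0$, and let $\eta_\eps(t)=\eps\eta(\eps t)$. Put
\[
g=\eta_\eps*f-\eta_\eps\int f\quad\text{if }\lambda_0=0,\qquad g=f-\eta_{1/\eps}*f\quad\text{if }\lambda_0=\infty.
\]
Then $F=I+\tilde g$ near $\lambda_0$, and $\|g(t)\|\le C_\eps\la t\ra^{-q}$. Moreover $\|g\|_{L^1}\to0$ as $\eps\to0$. In the first case this follows from $\|g\|_{L^1}\le\int\|f(\tau)\|\,\|\eta(\cdot-\eps\tau)-\eta\|_{L^1}d\tau$. In the second, $\eta_{1/\eps}$ is an approximate identity.

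Fix $\eps$ with $\|g\|_{L^1}\le1/2$. If $t_1+\dots+t_l=t$, then some $|t_i|\ge|t|/l$. So the convolution powers of $g$ satisfy
\[
\|g^{*l}(t)\|\le l\,\|g\|_{L^1}^{l-1}\sup_{|\tau|\ge|t|/l}\|g(\tau)\|\lesssim l^{q+1}2^{-l}\la t\ra^{-q}.
\]
Hence $(I+\tilde g)^{-1}=\sum_{l\ge0}(-\tilde g)^l$ belongs to $\cA_q$.
\end{proof}

\subsection{Limiting absorption and the spectral density}
From now on $H$ has no positive eigenvalue.

\begin{lemma}\label{lem:LAP}
$M(\lambda)$ is invertible for every $\lambda>0$.
\end{lemma}

\begin{proof}
As $M(\lambda)-I$ is compact, it suffices to prove injectivity. Let $M(\lambda)f=0$ and $h=wf$. By \eqref{eq:im},
\[
0=\Im\la A_0(\lambda)f,f\ra=c_\lambda\int_{|\xi|^{2m}=\lambda}|\hat h|^2\,d\sigma,\qquad c_\lambda>0.
\]
So $\hat h$ vanishes on this sphere. Also $\hat h\in H^1$, since $s>1$. The one-dimensional Hardy inequality in the radial variable shows that $\hat\psi=\hat h/(|\xi|^{2m}-\lambda)$ is in $L^2$. By dominated convergence $A_0(\lambda)f=w\psi$, so $(H_0-\lambda)\psi=h=-V\psi$. Thus $H\psi=\lambda\psi$, which forces $\psi=0$ and $f=0$.
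\end{proof}

The function $\Gamma=\pi^{-1}\Im A$ is now defined on $\R$, except at $0$ and at the negative eigenvalues. It vanishes for $\lambda<0$. By Stone's formula, the spectrum in $(0,\infty)$ is absolutely continuous,
\begin{equation}\label{eq:L1}
\la\Gamma(\cdot)f,g\ra\in L^1(\R)\qquad\text{for all }f,g\in L^2,
\end{equation}
and for every cutoff $\varphi$ we have, in the weak sense,
\[
\Omega_\varphi(t):=we^{-itH}\varphi(H)P_{ac}(H)w=\int_\R e^{-it\lambda}\varphi(\lambda)\Gamma(\lambda)\,d\lambda .
\]
If $\varphi A$ agrees almost everywhere with an element of $\cA_q$, then so does $\varphi\Gamma$, and its constant term vanishes by \eqref{eq:L1}. Fourier inversion therefore gives
\begin{equation}\label{eq:inv}
\varphi A\in\cA_q\quad\Longrightarrow\quad\|\Omega_\varphi(t)\|\lesssim\la t\ra^{-q}.
\end{equation}

\begin{proposition}\label{prop:high}
If $\chi\in C_c^\infty(\R)$ is real and equals $1$ near $0$, then $\|\Omega_{1-\chi}(t)\|\lesssim\la t\ra^{-p}$.
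\end{proposition}

\begin{proof}
Choose a cutoff $\varphi$ that equals $1-\chi$ on $[0,\infty)$ and vanishes near $[\inf\spec(H),0]$. Then $\Omega_\varphi=\Omega_{1-\chi}$. By \eqref{eq:res}, Lemma \ref{lem:LAP} and $M(\infty)=I$, the function $M\in\cA_p$ is invertible on the support of $\varphi$. So $\varphi A=A_0\,\varphi M^{-1}\in\cA_p$ by Lemma \ref{lem:wiener}, and \eqref{eq:inv} applies.
\end{proof}

\section{The Kato--Jensen decay estimates}\label{sec:KJ}

We must bound $\|\Omega_1(t)\|$. It is at most $1$ and is even in $t$, so we consider only large $t>0$. No rate in the two theorems is faster than $t^{-p}$. By Proposition \ref{prop:high}, it remains to bound $\Omega_\chi(t)$, where $\chi=1$ near $0$ and $\chi$ is supported in an interval $(-\lambda_0,\lambda_0)$ as small as we like.

\begin{proof}[\bf Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:states}, $M(0)$ is injective, hence invertible. Lemma \ref{lem:wiener} gives $\chi A=A_0\,\chi M^{-1}\in\cA_p$, and \eqref{eq:inv} applies.
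\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sing}(I)]
By Theorem \ref{thm:highdim} and Lemma \ref{lem:wiener},
\[
\lambda\chi A=A_0(I-S)\,\lambda\chi N^{-1}+A_0S\,\chi N^{-1}\in\cA_{p-1}.
\]
Hence $\Omega_\chi'(t)=-i\Omega_{\lambda\chi}(t)=O(t^{1-p})$. By \eqref{eq:L1} and the Riemann--Lebesgue lemma, $\Omega_\chi(t)\to0$ weakly as $t\to\infty$. Since $p>2$, integration from $t$ to $\infty$ gives $\Omega_\chi(t)=O(t^{2-p})$.
\end{proof}

For $n\le4m$ we first bound the spectral density, with no assumption on the nature of zero.

\begin{proposition}\label{prop:density}
Let $n\le4m$ and $s>n/2+\nu$. Then $\Gamma=O_1(\lambda^{\delta-1})$ if $n$ is odd, and $\Gamma=O_1(\lambda^{-1}|\log\lambda|^{-2})$ if $n$ is even.
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:lowdim}(i), and may assume $F\ne0$. Choose $f,g$ with $\la Cf,g\ra\ne0$. By \eqref{eq:L1}, $\lambda^{d\delta}|\log\lambda|^b$ is integrable at $0$. Since $d$, $b$ and $1/\delta$ are integers, either $d\delta\ge\delta-1$, or $d\delta=-1$ and $b\le-2$. Both cases give the bound for even $n$. For odd $n$ we have $b=0$, so the first case holds and $F=O_1(\lambda^{\delta-1})$.
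\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sing}(II) and (III)]
Suppose that $\Gamma=O_1(\phi)$. Split the integral for $\Omega_\chi(t)$ at $\lambda=1/t$, and integrate by parts once in the second piece. This gives
\[
\|\Omega_\chi(t)\|\lesssim\int_0^{1/t}\phi(\lambda)\,d\lambda+\frac{\phi(1/t)}t+\frac1t\int_{1/t}^{\lambda_0}\frac{\phi(\lambda)}\lambda\,d\lambda .
\]
The right side is $O(t^{-a})$ if $\phi=\lambda^{a-1}$ with $0<a<1$. It is $O(1/\log t)$ if $\phi=\lambda^{-1}|\log\lambda|^{-2}$.

For a resonance of the $j$-th kind with $j\le k-1$, we have $0<a_j<1$ and apply Theorem \ref{thm:lowdim}(ii). For the $k$-th kind or an eigenvalue we apply Proposition \ref{prop:density}, noting that $a_k=\delta$ when $n$ is odd.
\end{proof}

\section{Proofs of the threshold results}\label{sec:proof}

\subsection{Dimensions $n>4m$}

\begin{proof}[\bf Proof of Theorem \ref{thm:highdim}]
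Put $N=M(I-S)+UBS$, with $B$ from Lemma \ref{lem:free}(ii). Then $N$ is continuous on $\Im z\ge0$ and belongs to $\cA_{p-1}$. Since $M(z)S=zUB(z)S$, we have
\[
N(z)=M(z)(I-S+z^{-1}S),\qquad z\ne0.
\]
The formula in the theorem follows once $N(0)$ is invertible. As $S$ has finite rank, $N(0)-I$ is compact, so we check injectivity. If $N(0)f=0$, then \eqref{eq:apriori} gives
\[
i\eps(I-S)f+Sf=i\eps M(i\eps)^{-1}N(i\eps)f\to0\qquad(\eps\downarrow0).
\]
So $Sf=0$. Then $M(0)f=N(0)f=0$, and hence $f=Sf=0$.
\end{proof}

\subsection{Dimensions $2m<n\le4m$}
In this subsection $s>n/2+\nu$. The kind of resonance enters only through the following improvement of \eqref{eq:apriori}.

\begin{lemma}\label{lem:axis}
Let $1\le j\le k-1$, and suppose that there is no zero state in $W_{2m-n/2-j}$. Then $\|M(i\eps)^{-1}\|\lesssim\eps^{a_j-1}$ for small $\eps>0$.
\end{lemma}

\begin{proof}
For $f\in L^2$ and $h=wf$, let $Q_f$ be the Taylor polynomial of $\hat h$ at $0$ of degree $j-1$. Let $[Q_f]$ be the Euclidean norm of its coefficients. Since $s>n/2+j$,
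\begin{equation}\label{eq:taylor}
[Q_f]\lesssim\|f\|,\qquad|\hat h(\xi)-Q_f(\xi)|\lesssim|\xi|^j\|f\|.
\end{equation}
By Lemma \ref{lem:states}, $M(0)f=0$ and $Q_f=0$ together imply $f=0$. It follows that $\|f\|\lesssim\|M(0)f\|+[Q_f]$. Indeed, since $M(0)-I$ is compact, a sequence of unit vectors on which the right side tends to $0$ would have a convergent subsequence. By continuity, for small $\eps$,
\begin{equation}\label{eq:fred}
\|f\|\lesssim\|g\|+[Q_f],\qquad g=M(i\eps)f.
\end{equation}

Let $r=\eps^\delta$. By \eqref{eq:im} and the boundedness of $A_0$,
\[
\frac1{2\eps}\int_{|\xi|<r}|\hat h|^2d\xi\le\int\frac{\eps|\hat h|^2}{|\xi|^{4m}+\eps^2}\,d\xi=\Im\la A_0(i\eps)f,g\ra\lesssim\|f\|\|g\|.
\]
Scaling, the equivalence of norms on polynomials of degree less than $j$, and \eqref{eq:taylor} now give
\[
r^{n+2j-2}[Q_f]^2\lesssim\int_{|\xi|<r}|Q_f|^2d\xi\lesssim\eps\|f\|\|g\|+r^{n+2j}\|f\|^2 .
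\]
Since $\eps r^{2-n-2j}=\eps^{a_j-1}$, inserting this in \eqref{eq:fred} yields
\[
\|f\|^2\lesssim\|g\|^2+\eps^{a_j-1}\|f\|\|g\|+r^2\|f\|^2 .
\]
For small $\eps$ the last term is absorbed. As $a_j<1$, we conclude that $\|f\|\lesssim\eps^{a_j-1}\|g\|$.
\end{proof}

To pass to the real axis we use functions of small $\mu$ in the sector $|\arg\mu|<\pi$. Let $\cM$ consist of the quotients
\[
G(\mu)=u(\mu,\mu\log\mu)/v(\mu,\mu\log\mu),
\]
where $u$ is operator-valued, $v\not\equiv0$ is scalar, and both are holomorphic near $0\in\C^2$. When $n$ is odd we require that $u$ and $v$ do not depend on the second variable. The class $\cM$ is an algebra, and it is closed under $G\mapsto G(\bar\mu)^*$.

\begin{lemma}\label{lem:ray}
{\rm(i)} Each nonzero $G\in\cM$ satisfies
\[
G(\mu)=\mu^d(\log\mu)^b\big(C+o(1)\big)\qquad(\mu\to0)
\]
uniformly in the sector. Here $d$ and $b$ are integers, $C\ne0$, and $b=0$ if $n$ is odd. Moreover $\|\mu G'(\mu)\|\lesssim\|G(\mu)\|$ for small $\mu>0$.

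{\rm(ii)} Let $T(\mu)=I+UP(\mu,\mu\log\mu)$, with $P$ from Lemma \ref{lem:free}. If $T(\mu)$ is invertible along some sequence $\mu\to0$, then it is invertible for all small $\mu$, and $T^{-1}\in\cM$.
\end{lemma}

\begin{proof}
(i) Let $u_d$ be the nonzero homogeneous part of $u$ of lowest degree $d$. Then
\[
u(\mu,\mu\log\mu)=\mu^du_d(1,\log\mu)+O(|\mu\log\mu|^{d+1}),
\]
and $u_d(1,\cdot)$ is a nonzero polynomial, constant if $n$ is odd. Its top term gives the asymptotics of the numerator. The same applies to the denominator, which in particular has no zeros for small $\mu$. Now divide. The derivative bound is Cauchy's estimate on the disc with centre $\mu$ and radius $\mu/2$.

(ii) Regard $T=I+UP$ as a polynomial on $\C^2$. As $T(0)-I$ is compact, there is a finite rank operator $J$ such that $T(0)+J$ is invertible. Then $L=J(T+J)^{-1}$ is holomorphic near $0$, its range lies in $Y=\operatorname{ran}J$, and $T=(I-L)(T+J)$. So $T$ is invertible exactly where $v=\det(I-L|_Y)$ is nonzero, and there
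\[
T^{-1}=(T+J)^{-1}\big(I+(I-L|_Y)^{-1}L\big).
\]
By Cramer's rule $vT^{-1}$ is holomorphic near $0$, and by hypothesis $v\not\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lowdim}]
Suppose that $a\ge0$ and $\|M(i\eps)^{-1}\|\lesssim\eps^{a-1}$ for small $\eps$. This always holds with $a=0$, by \eqref{eq:apriori}. In case (ii) it holds with $a=a_j$, by Lemma \ref{lem:axis}.

By Lemma \ref{lem:free}(iii), $M=T+UE$ with $\mu=z^\delta$. At $z=i\eps$ we have $M^{-1}UE=O(\eps^\delta)$. So $T=M(I-M^{-1}UE)$ is invertible there for small $\eps$, and
\begin{equation}\label{eq:T}
\|T^{-1}\|\lesssim|z|^{a-1}.
\end{equation}
By Lemma \ref{lem:ray}, $T^{-1}\in\cM$, and its norm is comparable to a function of $|\mu|$ alone. Therefore \eqref{eq:T} holds for all small $z\ne0$ with $\Im z\ge0$. Since $\lambda\partial_\lambda=\delta\mu\partial_\mu$, the lemma also gives $T^{-1}=O_1(\lambda^{a-1})$.

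Now $X=T^{-1}UE=O(|z|^\delta)$, so $M=T(I+X)$ is invertible for these $z$. On the positive axis $X=O_1(\lambda^\delta)$, hence $(I+X)^{-1}=I+O_1(\lambda^\delta)$. Also $P=O_1(1)$. Thus
\[
A=(P+E)(I+X)^{-1}T^{-1}=PT^{-1}+O_1(\lambda^{a-1+\delta}),\qquad PT^{-1}=O_1(\lambda^{a-1}).
\]
With $a=a_j$ this is (ii). For (i), take $a=0$ and $F=\Im(PT^{-1})$. This is the restriction to $\mu>0$ of an element of $\cM$, so Lemma \ref{lem:ray}(i) applies.
\end{proof}

This completes the proofs of Theorems \ref{thm:reg} and \ref{thm:sing}. It remains to justify the last claim of Remark \ref{rem:misprint}.

\begin{remark}\label{rem:sharp}
Let $k\ge2$ and let zero be a resonance of the first kind. Then $1<p<2$ and $a_1=2-p$. We show that $\|\Omega_1(t)\|$ is not $o(t^{-a_1})$.

Take a zero state $\psi$, and put $f=-Uw\psi$ and $h=wf=-V\psi$. The function with Fourier transform $|\xi|^{-2m}\hat h$ lies in $W_{2m-n/2}$, as in Lemma \ref{lem:states}. Its difference from $\psi$ is tempered and annihilated by $H_0$, so it is a polynomial. This polynomial lies in $W_{2m-n/2}$, so it is $0$. Hence $A_0(0)f=w\psi$, which gives $f\ne0$ and $M(0)f=0$.

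By \eqref{eq:laplace}, $\|M(i\eps)-M(0)\|\lesssim\eps^{p-1}$. So $\|M(i\eps)^{-1}\|\gtrsim\eps^{1-p}$, and $\|A(i\eps)\|\gtrsim\eps^{1-p}$ by \eqref{eq:res}. Zero is not an eigenvalue, and by Theorem \ref{thm:lowdim} it is not a limit of eigenvalues. Therefore
\[
A(i\eps)=i\int_0^\infty e^{-\eps t}\Omega_1(t)\,dt+O(1).
\]
If $\|\Omega_1(t)\|=o(t^{p-2})$, the right side would be $o(\eps^{1-p})$, a contradiction.
\end{remark}

\end{document}
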